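\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lt}{lt}

\begin{document}
\title{Critical Manifolds and the Number of Parameters of a Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tschebotar\"ow asserted that a chain of $q$ critical manifolds forces $q$ parameters in every rational resolvent. As printed, this is false. We prove it by counting distinct roots, under the two assumptions on which his argument relies. His bound $[\frac{n-1}{2}]$ for the general equation with alternating group receives a short elementary proof with no added assumption.
\end{abstract}

Klein's problem of resolvents asks how far a rational transformation of the unknown can lower the number of parameters in an algebraic equation. Tschebotar\"ow \cite{Tsc43} approached it through the loci on which roots coincide, and reached two conclusions.
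\begin{itemize}
\item[(I)] If an equation is linear in its parameters and has a chain of $q$ critical manifolds, then each of its rational resolvents has at least $q$ parameters. This is his Theorem 6.
\item[(II)] Each rational resolvent of the general equation of degree $n$ with alternating group has at least $[\frac{n-1}{2}]$ parameters. This is his formula (25).
\end{itemize}

Burda \cite{Bur11} has remarked that the article contains mistakes, and points to Lin \cite{Lin76} for the later development of its method. In fact (I) cannot be proved as it stands. The original argument relies on two claims: that critical manifolds are irreducible, and that the inertia group of a point is determined by its image in the parameter space of the resolvent. Examples 1 and 2 show that either claim can fail, and (I) with it. We therefore take them as hypotheses, and show that the second may be replaced by invertibility of the transformation at a single point (Theorem 1). The final count of dimensions is Tschebotar\"ow's idea. His five preparatory theorems and five lemmas are not needed, because the number of distinct roots already separates the members of a chain. If the second hypothesis is dropped, the bound $[q/2]$ remains (Theorem 2).

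Statement (II) is true, and can be deduced from the theory of essential dimension. Buhler and Reichstein \cite[Theorem 6.7]{BR97} proved the bound $2[n/4]$, which falls short of (II) by one when $n\equiv3\pmod 4$. The missing unit follows from their theorem on central extensions \cite[Theorem 5.3]{BR97}, applied to $A_{n-3}\times\mathbb Z/3$. It also follows from stronger results of Serre and Duncan, which use birational classification; see \cite{Dun10}. We use none of these results. Instead we write down the required number of algebraically independent functions of the roots of the resolvent, and check their independence on leading terms (Theorem 3). Here only the proof is offered as new. Leading terms were used in this way for abelian groups by Meyer \cite{Mey12}. Our last step verifies by hand a special case of the central extension theorem, and is akin to the degree arguments of \cite{KLS09}.

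\section{Chains of critical manifolds}

Let $U$ be a normal irreducible affine variety over $\C$, and let
\[
f(x)=x^n+a_1x^{n-1}+\dots+a_n \qquad (n\ge2)
\]
have coefficients regular on $U$. We suppose $f$ irreducible over $\C(U)$, with roots $x_1,\dots,x_n$, discriminant $D$ and Galois group $G$. The equation is \emph{linear} if $U=\C^m$ and
\[
f=f_0(x)+u_1f_1(x)+\dots+u_mf_m(x).
\]
It is the \emph{general equation with alternating group} if the $x_i$ are independent variables and $U=\C^n/A_n$, so that $\C(U)=\C(a_1,\dots,a_n,\sqrt D)$.

The roots at a point $P\in U$ are numbered by specializing $x_1,\dots,x_n$. This numbering is unique up to $G$. For $S\in G$, $S\neq1$, the \emph{critical manifold} $U_{(S)}$ is the closed set of points at which, in one of these numberings, $x_i=x_{S(i)}$ for all $i$. A \emph{chain of length $q$} is a sequence
\[
U=Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_q\ne\varnothing
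\]
in which $Z_1,\dots,Z_q$ are critical manifolds. We call the chain \emph{irreducible} if every $Z_i$ is irreducible.

Let $N(P)$ be the number of distinct roots at $P$. The Sylvester matrix of $f$ and $f'$ has rank $n-1+N(P)$. Hence on an irreducible closed set $Z$ the function $N$ takes its greatest value $N(Z)$ on a dense Zariski open subset. For an irreducible chain,
\begin{equation}\label{drop}
N(Z_0)>N(Z_1)>\dots>N(Z_q).
\end{equation}
Indeed, specialize the roots from the generic point of $Z_{i-1}$ to a point $P\in Z_i$. Equal roots stay equal. If $N(P)=N(Z_{i-1})$, no new equalities arise. The equalities which place $P$ in $Z_i$ then hold at the generic point of $Z_{i-1}$, contrary to $Z_i\ne Z_{i-1}$.

\begin{lemma}\label{count}
Let an irreducible chain of length $q$ and a regular map $v\colon U\to\C^s$ be given. Suppose that on some Zariski open set $\Omega$ meeting $Z_q$, the number $N(P)$ depends only on $v(P)$. Then $s\ge q$.
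\end{lemma}

\begin{proof}
The closures $V_i$ of $v(Z_i)$ are irreducible and nested. The set
\[
Z_i^\circ=\{P\in Z_i\cap\Omega : N(P)=N(Z_i)\}
\]
is open and dense in $Z_i$, so by Chevalley's theorem $v(Z_i^\circ)$ contains a dense open subset of $V_i$. By \eqref{drop} and the hypothesis, the sets $v(Z_i^\circ)$ are pairwise disjoint. So the $V_i$ are distinct, and $s\ge\dim V_0>\dots>\dim V_q\ge0$.
\end{proof}

\section{The chain theorem and its hypotheses}

A \emph{rational resolvent with $s$ parameters} consists of a polynomial $g(y;v_1,\dots,v_s)$, a regular map $v\colon U\to\C^s$, and a polynomial $\varphi\in\C(U)[x]$ of degree less than $n$, such that
\begin{equation}\label{res}
g\bigl(y;v(u)\bigr)=\prod_{i=1}^n(y-y_i),\qquad y_i=\varphi(x_i),
\end{equation}
where $y_1,\dots,y_n$ are distinct algebraic functions. Lagrange interpolation gives the inverse transformation $x_i=\psi(y_i)$, with $\psi\in\C(U)[y]$.

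For a linear equation, the \emph{inertia group} of $P$ is the group of permutations of the roots produced by loops in $B\setminus\{D=0\}$, where $B$ is a small ball about $P$.

\begin{theorem}\label{chain}
Let $f$ have an irreducible chain of length $q$ and a rational resolvent with $s$ parameters. Then $s\ge q$ under either of the following conditions:
\begin{itemize}
\item[(a)] the coefficients of $\varphi$ and $\psi$ are all regular at some point of $Z_q$;
\item[(b)] $f$ is linear, and points with the same image under $v$ have conjugate inertia groups.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\Omega$ be the open set where these coefficients are regular. For $P\in\Omega$, the polynomials $\varphi$ and $\psi$ give mutually inverse maps between the roots of $f$ at $P$ and the roots of $g(y;v(P))$. So $v(P)$ determines $N(P)$, and Lemma \ref{count} applies.

(b) The hypersurface $f=0$ in $\C\times U$ is smooth. For at a singular point we would have $f_1(x)=\dots=f_m(x)=0$, hence also $f_0(x)=0$, and $f$ would be reducible. The part of the hypersurface over $B$ thus consists of $N(P)$ connected complex manifolds, one through each root at $P$. Each stays connected when the proper analytic subset $D=0$ is removed. So $N(P)$ is the number of orbits of the inertia group, and Lemma \ref{count} applies with $\Omega=U$.
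\end{proof}

The irreducibility of the chain cannot be omitted, nor can the requirement that (a) or (b) hold.

\begin{example}
The polynomial $x^4-4x^3+u$ has multiple roots only for $u=0$ and $u=27$, where it becomes $x^3(x-4)$ and $(x-3)^2(x^2+2x+3)$. Its group is transitive and contains a $3$-cycle and a transposition, so it is $S_4$. The permutations $(12)$ and $(123)$ give the chain $\C\supsetneq\{0,27\}\supsetneq\{0\}$, of length $2$. Yet the equation is its own resolvent, with one parameter, and both (a) and (b) hold.
\end{example}

\begin{example}
Take the quintic with independent coefficients, so that $U=\C^5$ and $G=S_5$. For $1\le i\le4$, the critical manifold of the cycle $(1,2,\dots,i+1)$ is the image of the linear space $x_1=\dots=x_{i+1}$. These manifolds form an irreducible chain of length $4$.

By a theorem of Hermite \cite[Theorem A and Lemma 1]{Kra06}, there is a $\varphi\in\C[a_1,\dots,a_5][x]$ for which the $\varphi(x_i)$ are distinct and have vanishing first and third elementary symmetric functions. This gives a resolvent
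\[
y^5+v_1y^3+v_2y+v_3
\]
with only three parameters, all polynomials in the $a_j$. Hermite's $\varphi(x_i)$ are divisible by $\sqrt D$, so $v$ sends the four critical manifolds to one point. This is the possibility overlooked in \cite{Tsc43}.
\end{example}

\section{Leading terms}

Order the monomials in independent variables $t_1,t_2,\dots$ lexicographically. For a nonzero rational function $h$, let $\lt(h)$ be the leading term of its numerator divided by the leading term of its denominator, coefficients included. Then $\lt(hh')=\lt(h)\lt(h')$. We call several leading terms \emph{independent} if their exponent vectors are linearly independent over $\mathbb Q$.

\begin{lemma}\label{ind}
Functions with independent leading terms are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Distinct power products of the functions have distinct leading exponents. When a nontrivial linear combination of them is put over a common denominator, the greatest leading term cannot cancel.
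\end{proof}

A substitution $\sigma$ is \emph{diagonal} if it multiplies each $t_j$ by a nonzero constant. It then multiplies every monomial by a nonzero constant, so
\begin{equation}\label{diag}
\sigma\lt(h)=\lt(\sigma h).
\end{equation}

\begin{lemma}\label{sign}
Let $h_1,\dots,h_l$ be nonzero rational functions. Suppose that for each $j$ there is a diagonal substitution which changes the sign of $h_j$ and fixes the other $h_i$. Then $\lt(h_1),\dots,\lt(h_l)$ are independent.
\end{lemma}

\begin{proof}
Otherwise $\prod_i\lt(h_i)^{e_i}$ is a nonzero constant for some integers $e_i$ with greatest common divisor $1$. Some $e_j$ is odd. By \eqref{diag}, the $j$th substitution changes the sign of this constant, which is impossible.
\end{proof}

\section{Bounds valid for every rational resolvent}

By \eqref{res}, the $y_i$ are algebraic over $\C(v_1(u),\dots,v_s(u))$. So $l$ algebraically independent rational expressions in the $y_i$ force $s\ge l$. This remains true if the $v_j$ are arbitrary rational functions on $U$, and so do both theorems of this section.

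\begin{theorem}\label{half}
If a linear equation has an irreducible chain of length $q$, then each of its rational resolvents has at least $[q/2]$ parameters.
\end{theorem}

\begin{proof}
After a linear change of parameters, $f_1,\dots,f_d$ are linearly independent and $f_{d+1}=\dots=f_m=0$. Lemma \ref{count}, applied to the map $(u_1,\dots,u_d)$, gives $d\ge q$.

Take independent variables $x_1,\dots,x_d,u_{d+1},\dots,u_m$, and solve the linear system $f(x_1)=\dots=f(x_d)=0$ for $u_1,\dots,u_d$. Its determinant $\det(f_j(x_i))$ is nonzero, so the solution is unique, and hence symmetric in $x_1,\dots,x_d$. Since $f$ is monic, the $x_i$ are algebraic over $\C(u_1,\dots,u_m)$. So $u_1,\dots,u_m$ are still algebraically independent, and $x_1,\dots,x_d$ may be identified with $d$ of the roots of $f$.

It follows that $y_1,\dots,y_d$ are distinct rational functions of our variables, permuted by $S_d$ in the same way as $x_1,\dots,x_d$. For $1\le i\le[d/2]$, replace the variables $x_{2i-1},x_{2i}$ by their sum and difference. The transpositions $(2i-1,\,2i)$ become diagonal. By Lemmas \ref{sign} and \ref{ind}, the $[d/2]$ functions $y_{2i-1}-y_{2i}$ are algebraically independent.
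\end{proof}

For the equation with independent coefficients we have $d=n$, and the proof recovers the bound $[n/2]$ of \cite{BR97}. We now prove (II).

\begin{theorem}\label{alt}
Let $n=4k+r\geq 3$ with $0\le r\le3$. Each rational resolvent of the general equation with alternating group has $s\ge2k$ parameters, and $s\ge2k+1$ if $r=3$. In particular,
\[
s\ge\left[\frac{n-1}{2}\right].
\]
\end{theorem}

\begin{proof}
The $y_i$ are distinct elements of $\C(x_1,\dots,x_n)$. Since $A_n$ fixes the coefficients of $\varphi$, it permutes the $y_i$ in the same way as the $x_i$.

Divide $x_1,\dots,x_{4k}$ into blocks of four. Replace the variables of the first block by their sum and the forms
\[
a=x_1+x_2-x_3-x_4,\qquad b=x_1-x_2+x_3-x_4,\qquad c=x_1-x_2-x_3+x_4,
\]
and do likewise in the other blocks. If $r=3$, replace the last three variables by their sum and the forms
\[
p=x_{n-2}+\omega x_{n-1}+\omega^2x_n,\qquad p'=x_{n-2}+\omega^2x_{n-1}+\omega x_n\qquad(\omega=e^{2\pi i/3}).
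\]
Leading terms are taken in the new variables, with $p,p'$ placed first when they occur.

Let $A,B,C$ be the forms $a,b,c$ with $y$ written for $x$. The cycle $(234)$ permutes $A,B,C$ cyclically, and $A+B=2(y_1-y_4)\ne0$, so all three are nonzero. The substitutions
\[
(12)(34)\colon(a,b,c)\mapsto(a,-b,-c),\qquad (13)(24)\colon(a,b,c)\mapsto(-a,b,-c)
\]
are diagonal, and they act on $A,B,C$ by the same signs. So the first changes the sign of $A/C$ and fixes $B/C$, while the second does the opposite. Both fix the corresponding ratios of the other blocks. By Lemma \ref{sign}, the $2k$ ratios have independent leading terms, and Lemma \ref{ind} gives $s\ge2k$.

Now let $r=3$. The exponents of $p,p'$ in $\lt(h)$ can be read off by viewing $h$ as a rational function of $p,p'$ over the field $F$ generated by the other variables. The cycle $(234)$ fixes $p,p'$ and maps $F$ onto itself, so it preserves these exponents. They are therefore the same for $A$, $B$ and $C$. This holds in every block, so \emph{the leading terms of the $2k$ ratios involve neither $p$ nor $p'$}.

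Since $y_{n-2},y_{n-1},y_n$ are not all equal, one of the forms $p,p'$ stays nonzero when $y$ is written for $x$. Call the result $H$. The cycle $(n-2,\,n-1,\,n)$ is diagonal, fixes every variable except $p,p'$, and multiplies $H$ by $\omega$ or $\omega^2$. By \eqref{diag} it moves $\lt(H)$, so \emph{$\lt(H)$ does involve $p$ or $p'$}. Thus $H$ and the $2k$ ratios have independent leading terms, and $s\ge2k+1$.
\end{proof}

For small $n$ the lower bounds compare as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$n$ & 5 & 6 & 7 & 8 & 9\\ \hline
asserted in \cite{Tsc43} & 2 & 2 & 3 & 3 & 4\\
Theorem \ref{alt} & 2 & 2 & 3 & 4 & 4\\
by birational classification \cite{Dun10} & 2 & 3 & 4 & 4 & 4
\end{tabular}
\end{center}

Two questions about linear equations with an irreducible chain of length $q$ are not settled here.
\begin{enumerate}
\item[1)] \textbf{The best bound for arbitrary resolvents.} By Theorem \ref{half} it is at least $[q/2]$, and by Example 2 it can be smaller than $q$. What is its exact value?
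\item[2)] \textbf{Resolvents with no new critical points.} Does $s\ge q$ hold if, in place of (a) or (b), one requires that $g(y;v(P))$ have simple roots whenever $f$ has simple roots at $P$?
\end{enumerate}

\end{document}
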